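\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[Lower bounds without large missing faces]{A generalized lower bound theorem\\ for spheres and manifolds\\ without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A missing face of a simplicial complex is a minimal non-face. Nevo conjectured sharp lower bounds on the face numbers of $(d-1)$-dimensional spheres with no missing faces of dimension larger than $j$. His conjecture is the generalized lower bound inequality for $j=d$ and Gal's conjecture for $j=1$. We prove it for $\FF_2$-homology spheres whenever $j\ge d/2$, and thereby determine all linear inequalities satisfied by the face numbers of these spheres. For smaller $j$ we prove an initial range of the conjectured inequalities. We also obtain lower bounds for manifolds in terms of their Betti numbers. These results follow from an iterated hard Lefschetz theorem: in the absence of large missing faces, the quotient by a Lefschetz element has a Lefschetz element of its own.
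\end{abstract}

\maketitle

\section{Introduction}

Most of the deeper restrictions on the face numbers of triangulated spheres come from commutative algebra. Let $\Delta$ be a simplicial complex of dimension $d-1$ with $f_i(\Delta)$ faces of dimension $i$. Its $h$-numbers are the coefficients of
\[
h(\Delta;t)=\sum_{i=0}^d h_i(\Delta)t^i=\sum_{i=0}^d f_{i-1}(\Delta)\,t^i(1-t)^{d-i},
\]
and its $g$-numbers are $g_i(\Delta)=h_i(\Delta)-h_{i-1}(\Delta)$. The central result about these numbers is the $g$-theorem. It is due to Stanley \cite{St80} for polytopes. For spheres it is due to Adiprasito \cite{Ad} and to Papadakis and Petrotou \cite{PP}; see also \cite{APP,KX}. (Definitions are collected in Section 2.)

\begin{theorem}\label{gthm}
Let $\Delta$ be an $\FF_2$-homology $(d-1)$-sphere. Then $(g_0(\Delta),\dots,g_{\lfloor d/2\rfloor}(\Delta))$ is an $M$-sequence. In particular, these numbers are non-negative.
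\end{theorem}

The last assertion is the generalized lower bound inequality. Billera and Lee \cite{BL} showed that Theorem \ref{gthm} cannot be improved for general spheres, so stronger bounds require a combinatorial hypothesis. One such hypothesis is balancedness. Juhnke-Kubitzke and Murai \cite{JM} proved that for balanced polytopes the ratios $h_i/\binom{d}{i}$ increase up to the middle. Juhnke-Kubitzke, Murai, Novik, and Sawaske \cite{JMNS} extended this to balanced manifolds, and Oba \cite{Oba} gave a multigraded version.

This paper treats a second hypothesis, a bound on the size of the missing faces. Let $\cS(j,d-1)$ be the class of $\FF_2$-homology $(d-1)$-spheres with no missing faces of dimension larger than $j$. Thus $\cS(d,d-1)$ consists of all spheres, and $\cS(1,d-1)$ consists of the flag ones. Put $[m]=1+t+\dots+t^{m-1}$, and for $d=qj+r$ with $0\le r<j$ put
\[
P_{d,j}=[j+1]^q\,[r+1].
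\]
This is the $h$-polynomial of a member of $\cS(j,d-1)$, namely a join of boundaries of simplices. By the Dehn--Sommerville relations, every $\Delta\in\cS(j,d-1)$ has a unique expansion
\[
h(\Delta;t)=\sum_{k=0}^{\lfloor d/2\rfloor}\nu_k(\Delta)\,t^kP_{d-2k,j}.
\]
The coefficients $\nu_k$ depend on $j$. They are the $g$-numbers for $j=d$ and Gal's $\gamma$-numbers \cite{Gal} for $j=1$. Nevo \cite[Conjecture 1.5]{Ne} proposed the following common extension of the generalized lower bound inequality and Gal's conjecture.

\begin{conjecture}[Nevo]\label{conj}
If $\Delta\in\cS(j,d-1)$, then $\nu_k(\Delta)\ge0$ for all $k$.
\end{conjecture}

For $j\ge d-2$ this follows from Theorem \ref{gthm} and the equality case of the lower bound theorem \cite{Ka}. For $j=1$ and $d\le5$ it follows from \cite{DO,Gal}. Other lower bounds for the classes $\cS(j,d-1)$ were obtained by Goff, Klee, and Novik \cite{GKN}, by Murai, Novik, and Zheng \cite{MNZ}, and recently by Novik and Zheng \cite{NZ}. Our first main result settles the conjecture for half of the values of $j$, in every dimension.

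\begin{theorem}\label{main}
Let $d/2\le j\le d$, let $s=d-j$, and let $\Delta\in\cS(j,d-1)$. Then
\begin{enumerate}
\item[(i)] $g_i(\Delta)\le g_k(\Delta)$ whenever $0\le i\le k\le s-i$, and
\item[(ii)] the numbers $g_i(\Delta)-g_{i-1}(\Delta)$, $0\le i\le\lceil s/2\rceil$, form an $M$-sequence.
\end{enumerate}
Conjecture \ref{conj} holds for $\Delta$. Moreover, every linear inequality satisfied by the face numbers of all members of $\cS(j,d-1)$ follows from the inequalities $\nu_k\ge0$ and the Dehn--Sommerville relations.
\end{theorem}

The classes $\cS(j,d-1)$ grow with $j$. Hence (i) and (ii) hold with $s=\lfloor d/2\rfloor$ for all spheres with $j\le\lceil d/2\rceil$.

Theorem \ref{gthm} comes from a Lefschetz element for an Artinian reduction of the Stanley--Reisner ring. We show that, after dividing by this element, one can find another one, and that the process can be repeated. Let $\theta_1,\theta_2,\dots$ be generic linear forms in the Stanley--Reisner ring $\KK[\Delta]$, where $\KK$ is a field of rational functions over $\FF_2$. For $c\ge0$ define
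\[
A^{(c)}=\KK[\Delta]/(\theta_1,\dots,\theta_{d+c})
\quad\mbox{and}\quad
\sum_i g^{(c)}_i(\Delta)\,t^i=(1-t)^c\,h(\Delta;t).
\]
Thus $g^{(0)}_i=h_i$ and $g^{(1)}_i=g_i$.

\begin{theorem}\label{lef}
Let $\Delta\in\cS(j,d-1)$, and let $c,s\ge0$ be integers with
\[
d\ge s+cj\quad\mbox{and}\quad d\ge 2^cs.
\]
Then $\dim_\KK A^{(c)}_i=g^{(c)}_i(\Delta)$ for $i\le s$, and the multiplication map
\[
\cdot\,\theta_{d+c+1}^{\,s-2i}:A^{(c)}_i\to A^{(c)}_{s-i}
\]
is injective for all $i\le s/2$.
\end{theorem}

The case $c=0$, $s=d$ is the hard Lefschetz theorem for spheres. The hypothesis $d\ge s+cj$ is sharp; see Remark \ref{sharp}. The case $c=1$ gives Theorem \ref{main}. Larger values of $c$ give the next result, whose second part is an analog of the $g$-theorem for the low-dimensional face numbers.

\begin{theorem}\label{general}
Let $1\le j\le d$.
\begin{enumerate}
\item[(i)] If $\Delta\in\cS(j,d-1)$, then $\nu_k(\Delta)\ge0$ for all $k\le d/2^{\lceil d/j\rceil+1}$.
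\item[(ii)] Suppose that $d=cj+s$, where $0\le s\le j$ and $2^cs\le d$. A sequence $(u_0,\dots,u_{\lfloor s/2\rfloor})$ equals $(g^{(c+1)}_0(\Delta),\dots,g^{(c+1)}_{\lfloor s/2\rfloor}(\Delta))$ for some $\Delta\in\cS(j,d-1)$ if and only if it is an $M$-sequence.
\end{enumerate}
\end{theorem}

We do not prove Conjecture \ref{conj} in full when $j<d/2$. Part (i) covers a positive proportion of its inequalities when $d/j$ is bounded, but it says nothing about flag spheres.

As in the balanced setting, there is a version for manifolds in which the reduced Betti numbers $\tilde\beta_i$ over $\FF_2$ appear.

\begin{theorem}\label{manifold}
Let $\Delta$ be a closed $\FF_2$-homology manifold of dimension $d-1$ whose vertex links have no missing faces of dimension larger than $j$. Let $c,k\ge1$ satisfy $d\ge2k+(c-1)j$ and $d>2^{c-1}(2k-1)$. Then
\[
g^{(c)}_k(\Delta)\ge\binom{d+c}{k}\sum_{i=1}^k(-1)^{k-i}\tilde\beta_{i-1}(\Delta).
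\]
\end{theorem}

For $c=1$ this is the generalized lower bound theorem for manifolds \cite{NS,MN}, whose balanced analog is the subject of \cite{JMNS}.

Our proofs build on several earlier ideas. Papadakis and Petrotou \cite{PP} introduced the method of studying squares in characteristic two by differentiating with respect to the coefficients of generic linear forms. It was developed further in \cite{APP,KX}, and its relation to the Frobenius map is studied in \cite{AKOPP}. Murai, Novik, and Zheng \cite{MNZ} showed that large missing faces govern the socle of $A^{(1)}$ in low degrees; their paper is the closest predecessor of the present one. The difficulty for $c\ge1$ is that $A^{(c)}$ has no Poincar\'e duality, and hence no volume map to differentiate. We differentiate relations in the ring instead, and we replace duality with the vanishing of two Koszul cohomology groups.

Section 2 contains background material. Section 3 relates Koszul cohomology to missing faces, and Section 4 proves Theorem \ref{lef}. Theorems \ref{main} and \ref{general} are derived in Section 5, and Theorem \ref{manifold} in Section 6. Section 7 treats complexes of higher Cohen--Macaulay connectivity and lists open problems.

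\section{Combinatorics and algebra of simplicial complexes}

General references for this section are \cite{StGr,HH}.

\subsection{Simplicial complexes}
Let $\Delta$ be a simplicial complex of dimension $d-1\ge0$ whose vertex set $V$ has $n$ elements. A \textbf{missing face} of $\Delta$ is a set $\sigma\subseteq V$ that is not a face although all its proper subsets are. Its dimension is $|\sigma|-1$. For $W\subseteq V$, let $\Delta_W$ be the subcomplex induced on $W$, and let $\Delta\setminus W=\Delta_{V\setminus W}$. The \textbf{link} of a face $\sigma$ is
\[
\lk_\Delta(\sigma)=\{\tau\in\Delta:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Delta\}.
\]
The missing faces of a join are those of its factors, and the $h$-polynomial of a join is the product of the $h$-polynomials of its factors.

All homology is taken over a field of characteristic two. We call $\Delta$ a \textbf{closed $\FF_2$-homology manifold} if the link of each non-empty face $\sigma$ has the homology of a $(d-1-|\sigma|)$-sphere. If this also holds for $\sigma=\emptyset$, then $\Delta$ is an \textbf{$\FF_2$-homology sphere}. Such a sphere is Cohen--Macaulay and satisfies Alexander duality:
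\begin{equation}\label{alex}
\tilde H_{m-1}(\Delta\setminus U)\cong\tilde H^{d-1-m}(\Delta_U)\quad\mbox{for all }U\subseteq V.
\end{equation}
An \textbf{$M$-sequence} is an initial segment of the Hilbert function of a standard graded algebra over a field.

\subsection{Stanley--Reisner rings and generic linear forms}
Let $\KK$ be the field of rational functions over $\FF_2$ in indeterminates $p_{r,v}$, where $r\ge1$ and $v\in V$. Let $S=\KK[x_v:v\in V]$. The \textbf{Stanley--Reisner ring} $R=\KK[\Delta]$ is the quotient of $S$ by the monomials $\prod_{v\in\sigma}x_v$, where $\sigma$ runs over the missing faces. It is reduced, and its Hilbert series is $\Hilb(R)=h(\Delta;t)/(1-t)^d$. Hochster's formula states that
\begin{equation}\label{hoch}
\dim_\KK\Tor^S_{w-m}(R,\KK)_w=\sum_{|W|=w}\tilde\beta_{m-1}(\Delta_W).
\end{equation}
If all missing faces have at most $j+1$ elements, then the Taylor resolution shows that
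\begin{equation}\label{taylor}
\Tor^S_a(R,\KK)_w=0\quad\mbox{for }w>a(j+1).
\end{equation}

The \textbf{generic linear forms} are $\theta_r=\sum_vp_{r,v}x_v$. The first $d$ of them form a system of parameters for $R$. The partial derivative $\partial_{r,v}=\partial/\partial p_{r,v}$ acts on $R$ coefficientwise, as a derivation that preserves degrees. It sends $\theta_r$ to $x_v$. It kills the other $\theta_{r'}$, all variables $x_u$, and all squares. In particular, it acts on any quotient of $R$ by forms $\theta_{r'}$ with $r'\ne r$.

We say that $\theta_1,\dots,\theta_N$ is \textbf{regular through degree $s$} if, for each $r\le N$, multiplication by $\theta_r$ on $R/(\theta_1,\dots,\theta_{r-1})$ is injective on all components of degree less than $s$. In the next two lemmas,
\[
J=(\theta_1,\dots,\theta_N)\quad\mbox{and}\quad J^{[2]}=(\theta_1^2,\dots,\theta_N^2).
\]

\begin{lemma}\label{free}
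Suppose that $\theta_1,\dots,\theta_N$ is regular through degree $s$. Then $\Hilb(R/J)$ and $(1-t)^N\Hilb(R)$ agree in degrees at most $s$. Furthermore, let $Q$ be a graded vector space complement of $J$ in $R$. Then every homogeneous $f\in R$ of degree at most $s$ has a unique homogeneous expansion
\[
f=\sum_{\alpha\in\NN^N}\theta^\alpha w_\alpha,\qquad w_\alpha\in Q.
\]
If $f$ lies in an ideal generated by monomials in $\theta_1,\dots,\theta_N$, then only multiples of these monomials occur in its expansion.
\end{lemma}

\begin{proof}
The first assertion follows by dividing by one form at a time. The map $\KK[T_1,\dots,T_N]\otimes Q\to R$ given by $T_r\mapsto\theta_r$ is surjective by Nakayama's lemma. By the first assertion, its source and target have the same dimension in each degree at most $s$, so it is bijective in these degrees. Finally, for a monomial ideal $\mathfrak a$ in the variables $T_r$, this map sends $\mathfrak a\otimes Q$ onto the corresponding ideal of $R$.
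\end{proof}

The following is the well-known Frobenius purity of Stanley--Reisner rings.

\begin{lemma}\label{frob}
If $y\in R$ and $y^2\in J^{[2]}$, then $y\in J$.
\end{lemma}

\begin{proof}
Membership in $J$ is unaffected by field extension, so we work over the algebraic closure of $\KK$. Let $\pi$ be the linear map that fixes each monomial with only even exponents and kills all other monomials. Every element in the image of $\pi$ is a square, and $\pi(f^2b)=f^2\pi(b)$ for all $f$ and $b$. Write $y^2=\sum_r\theta_r^2b_r$ and $\pi(b_r)=z_r^2$. Applying $\pi$ gives $y^2=(\sum_r\theta_rz_r)^2$. Since the ring is reduced, $y=\sum_r\theta_rz_r$.
\end{proof}

\section{Koszul cohomology and missing faces}

Let $\{\ee_v\}$ be the standard basis of $\KK^V$. For a graded $S$-module $M$, let $E^a(M)_m$ be the cohomology at the middle term of
\[
M_{m-1}\otimes{\textstyle\bigwedge^{a-1}}\KK^V\stackrel{\delta}{\longrightarrow}
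M_m\otimes{\textstyle\bigwedge^{a}}\KK^V\stackrel{\delta}{\longrightarrow}
M_{m+1}\otimes{\textstyle\bigwedge^{a+1}}\KK^V,
\]
where $\delta(w\otimes\xi)=\sum_vx_vw\otimes\ee_v\wedge\xi$. Thus $E^0(M)_m$ is the degree $m$ part of the \textbf{socle} of $M$. The vanishing of $E^1(M)_m$ means that every family $z_v\in M_m$ with $x_uz_v=x_vz_u$ for all $u,v$ has the form $z_v=x_vz$. Since the Koszul complex is self-dual,
\begin{equation}\label{selfdual}
E^a(M)_m\cong\Tor^S_{n-a}(M,\KK)_{n-a+m}.
\end{equation}

We now isolate the only topological hypothesis that the proof uses. For integers $c,s\ge0$, we say that $\Delta$ has \textbf{property $H(c,s)$} if it is Cohen--Macaulay over $\FF_2$ and
\[
\tilde H_{m-1}(\Delta\setminus U)=0
\]
whenever $0\le a\le c$, $\;0\le m<2^{c-a}s$, and $|U|\le d-m+a$. Note that for $c\ge1$, property $H(c,s)$ implies property $H(c-1,2s)$.

\begin{lemma}\label{sphereH}
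If $\Delta\in\cS(j,d-1)$, $d\ge s+cj$, and $d\ge2^cs$, then $\Delta$ has property $H(c,s)$.
\end{lemma}

\begin{proof}
Let $a$, $m$, and $U$ be as in the definition, and put $b=d-m$. The function $a\mapsto aj+2^{c-a}s$ is convex, and it is at most $d$ at $a=0$ and at $a=c$. It is therefore at most $d$ in between, and so $b>aj$.

Suppose that $\tilde H_{m-1}(\Delta\setminus U)\ne0$. By \eqref{alex} and \eqref{hoch}, we have $\Tor^S_{|U|-b}(R,\KK)_{|U|}\ne0$. Then \eqref{taylor} gives $|U|\le(j+1)(|U|-b)$. Hence $b\le j(|U|-b)\le aj$, a contradiction.
\end{proof}

\begin{lemma}\label{start}
If $\Delta$ has property $H(c,s)$, then $E^a(A^{(0)})_m=0$ for all $a\le c$ and $m<s$.
\end{lemma}

\begin{proof}
The sequence $\theta_1,\dots,\theta_d$ is regular on $R$, and linear forms act as zero on $\Tor^S(-,\KK)$. The long exact sequences of $\Tor$ and \eqref{selfdual} thus give
\[
\dim_\KK E^a(A^{(0)})_m=\sum_{r=0}^d\binom dr\dim_\KK\Tor^S_{n-a-r}(R,\KK)_{n-a-r+m}.
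\]
By \eqref{hoch}, the right-hand side is a sum of numbers $\tilde\beta_{m-1}(\Delta\setminus U)$ with $|U|=a+r-m\le d-m+a$. All of them vanish.
\end{proof}

\begin{lemma}\label{descend}
Let $\theta$ be a linear form that acts injectively on $M_{m+1}$. If $E^a(M)_m=E^{a+1}(M)_m=0$, then $E^a(M/\theta M)_m=0$.
\end{lemma}

\begin{proof}
Lift a cocycle for $M/\theta M$ to $z\in M_m\otimes\bigwedge^a\KK^V$. Then $\delta z=\theta w$ for some $w\in M_m\otimes\bigwedge^{a+1}\KK^V$. Since $\theta\,\delta w=0$, the injectivity of $\theta$ gives $\delta w=0$. Hence $w=\delta w'$ for some $w'$. Now $z-\theta w'$ is a cocycle for $M$, so it is a coboundary. Reducing modulo $\theta$ finishes the proof.
\end{proof}

\section{Proof of the Lefschetz theorem}

In this section we prove Theorem \ref{lef} for all complexes with property $H(c,s)$; see Theorem \ref{anis}. For the two propositions below, fix $N,s\ge1$ and write
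\[
J=(\theta_1,\dots,\theta_N),\quad A=R/J,\quad B=R/(\theta_1,\dots,\theta_{N-1}),\quad\ell=\theta_N,
\]
so that $A=B/\ell B$. We consider three conditions.
\begin{itemize}
\item[(S1)] The socle of $A$ vanishes in degrees at most $s-2$.
\item[(S2)] If $y\in A_i$, $2i<s$, and $y^2$ lies in the socle of $A$, then $y^2=0$.
\item[(S3)] If $y\in B_i$, $2i\le s$, and $y^2\in\ell B$, then $y^2\in\ell^2B$.
\end{itemize}

\begin{remark}\label{nosocle}
All three conditions hold if the socle of $A$ vanishes in degrees less than $s$. This is clear for (S1) and (S2). For (S3), write $y^2=\ell w$ with $w$ of degree $2i-1<s$. Applying $\partial_{N,v}$ gives $x_vw=\ell\,\partial_{N,v}w$ for every $v$. Thus the image of $w$ lies in the socle of $A$, and so $w\in\ell B$.
\end{remark}

We first show that these conditions produce a Lefschetz element for $A$.

\begin{proposition}\label{step1}
Suppose that $\theta_1,\dots,\theta_N$ is regular through degree $s$ and that {\rm(S1)--(S3)} hold. Let $\omega=\theta_{N+1}$. If $y\in A_i$ is non-zero, $e\ge0$, and $2i+e\le s$, then $\omega^ey^2\ne0$ in $A$.
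\end{proposition}

\begin{proof}
We start with $e=0$. Let $y\in R_i$ satisfy $2i\le s$ and $y^2\in J$. By Lemma \ref{frob}, it is enough to prove that $y^2\in J^{[2]}$. Expand $y^2$ as in Lemma \ref{free} and keep only the squarefree monomials $\theta_I=\prod_{r\in I}\theta_r$. This gives
\begin{equation}\label{expansion}
y^2\equiv\sum_{I\subseteq\{1,\dots,N\}}\theta_Iw_I\pmod{J^{[2]}},\qquad w_I\in Q_{2i-|I|}.
\end{equation}
We will show that every $w_I$ is zero.

Condition (S3) says that every square of a form of degree $i$ that lies in $J$ also lies in $(\theta_1,\dots,\theta_{N-1},\theta_N^2)$. Permuting the first indices of the indeterminates $p_{r,v}$ yields graded ring automorphisms of $R$ that permute $\theta_1,\dots,\theta_N$ arbitrarily. So the same statement holds with any $\theta_r$, $r\le N$, in the role of $\theta_N$. By Lemma \ref{free}, it follows that $w_I=0$ for $|I|\le1$.

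Suppose that some $w_I$ is non-zero. Choose such a set $I_0$ of the smallest possible size $k$, so that $k\ge2$, and fix $r\in I_0$. For a vertex $v$, apply $\partial_{r,v}$ to \eqref{expansion}. This derivation kills $y^2$ and preserves $J^{[2]}$. All terms $\theta_I\,\partial_{r,v}w_I$ lie in $J^k$, and so do the terms $\theta_{I\setminus\{r\}}x_vw_I$ with $|I|>k$. Therefore
\[
\sum_{I\ni r,\ |I|=k}\theta_{I\setminus\{r\}}\,x_vw_I\ \in\ J^{[2]}+J^k.
\]
This remains true if we replace each $x_vw_I$ with the element of $Q$ congruent to it modulo $J$. The sum has degree $2i\le s$, and the monomials $\theta_{I\setminus\{r\}}$ are distinct, squarefree, and of degree $k-1$. Lemma \ref{free} now shows that $x_vw_{I_0}\in J$. As $v$ was arbitrary, $w_{I_0}$ represents a socle element of $A$ of degree $2i-k\le s-2$. By (S1), $w_{I_0}\in J\cap Q=0$. This contradiction settles the case $e=0$.

We continue by induction on $e$. Suppose that $e\ge1$ and $\omega^ey^2=0$ in $A$. If $e$ is even, then $(\omega^{e/2}y)^2=0$. The case just proved gives $\omega^{e/2}y=0$, and hence $\omega^{e/2}y^2=0$. If $e$ is odd, put $z=\omega^{(e-1)/2}y$, so that $\omega z^2=0$. The derivation $\partial_{N+1,v}$ acts on $A$, and applying it gives $x_vz^2=0$ for every $v$. By (S2), $\omega^{e-1}y^2=z^2=0$. In both cases the inductive hypothesis yields $y=0$.
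\end{proof}

Next we show that a Lefschetz element for $B$, together with the vanishing of Koszul cohomology, restores the three conditions for $A$. Remark \ref{nosocle} does not suffice here, because $A$ may have socle in degree $s-1$.

\begin{proposition}\label{step2}
Suppose that for all $m<s$, multiplication by $\ell^2$ is injective on $B_m$ and $E^0(B)_m=E^1(B)_m=0$. Then {\rm(S1)--(S3)} hold.
\end{proposition}

\begin{proof}
All three conditions will follow from one claim. \emph{Let $m<s$, and let $w\in B_m$ and $z_v\in B_m$ $(v\in V)$ satisfy}
\begin{equation}\label{flat}
x_vw=\ell z_v\quad\mbox{\emph{and}}\quad x_uz_v+x_vz_u\in\ell B\quad\mbox{\emph{for all }}u,v\in V.
\end{equation}
\emph{Then $w\in\ell B$.}

To prove the claim, write $x_uz_v+x_vz_u=\ell\eta$ with $\eta\in B_m$. The first equation in \eqref{flat} gives
\begin{equation}\label{killed}
\ell(x_uz_v+x_vz_u)=2x_ux_vw=0.
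\end{equation}
Thus $\ell^2\eta=0$, so $\eta=0$ and $x_uz_v=x_vz_u$. Since $E^1(B)_m=0$, there is $z\in B_{m-1}$ with $z_v=x_vz$ for all $v$. Then $w-\ell z$ is killed by every variable. Since $E^0(B)_m=0$, we get $w=\ell z$, as claimed.

For (S1), let $w\in B_m$, where $m\le s-2$, represent a socle element of $A$. Write $x_vw=\ell z_v$. Equation \eqref{killed} holds, and $\ell$ is injective on $B_{m+1}$. Hence $x_uz_v+x_vz_u=0$, and the claim applies.

For the other two conditions we use the derivations $\partial_v=\partial_{N,v}$ of $B$. In the situation of (S2), lift $y$ to $B$ and write $x_vy^2=\ell z_v$. Applying $\partial_u$ gives $x_uz_v=\ell\,\partial_uz_v$. So \eqref{flat} holds for $w=y^2$, and thus $y^2\in\ell B$.

In the situation of (S3), write $y^2=\ell w$ and put $z_v=\partial_vw$. Applying $\partial_v$ gives $x_vw=\ell z_v$. Applying $\partial_u$ to this equation gives $x_vz_u=x_uz_v+\ell\,\partial_uz_v$. So \eqref{flat} holds. Since $w$ has degree $2i-1<s$, we conclude that $w\in\ell B$ and $y^2\in\ell^2B$.
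\end{proof}

Alternating the two propositions gives the main result of this section. Its case $c=0$ recovers the theorems of \cite{PP,APP} on spheres and doubly Cohen--Macaulay complexes in characteristic two.

\begin{theorem}\label{anis}
Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with property $H(c,s)$. Then
\begin{itemize}
\item[(i)] $\theta_1,\dots,\theta_{d+c}$ is regular through degree $s$, and
\item[(ii)] $\theta_{d+c+1}^{\,e}\,y^2\ne0$ in $A^{(c)}$ for every non-zero $y\in A^{(c)}_i$ and every $e\ge0$ with $2i+e\le s$.
\end{itemize}
\end{theorem}

\begin{proof}
Both parts are trivial for $s=0$, so let $s\ge1$. We argue by induction on $c$, with $N=d+c$.

If $c=0$, then (i) holds because $\Delta$ is Cohen--Macaulay. By Lemma \ref{start}, the socle of $A^{(0)}$ vanishes in degrees less than $s$. Part (ii) follows from Remark \ref{nosocle} and Proposition \ref{step1}.

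Now let $c\ge1$, so that $B=A^{(c-1)}$ and $\ell=\theta_{d+c}$. Since $\Delta$ has property $H(c-1,2s)$, the inductive hypothesis gives two facts. First, $\theta_1,\dots,\theta_{d+c-1}$ is regular through degree $2s$. Second, $\ell^2y^2\ne0$ for every non-zero $y\in B_m$ with $2m+2\le2s$. In particular, $\ell^2$, and hence $\ell$, is injective on $B_m$ for $m<s$. This proves (i).

We claim that for $0\le r\le c-1$,
\[
E^a(A^{(r)})_m=0\quad\mbox{for all }a\le c-r\mbox{ and }m<s.
\]
For $r=0$ this is Lemma \ref{start}. The step from $r-1$ to $r$ is Lemma \ref{descend}. That lemma applies because $m+1<2s$, so that $\theta_{d+r}$ is injective on $A^{(r-1)}_{m+1}$. Taking $r=c-1$, we obtain $E^0(B)_m=E^1(B)_m=0$ for $m<s$. Proposition \ref{step2} now gives (S1)--(S3), and Proposition \ref{step1} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lef}]
By Lemma \ref{sphereH}, Theorem \ref{anis} applies to $\Delta$. Part (i) and Lemma \ref{free} give the dimensions. Part (ii) with $e=s-2i$ gives the injectivity.
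\end{proof}

\begin{corollary}\label{numeric}
Let $\Delta$ have property $H(c,s)$. Then
\begin{itemize}
\item[(i)] $g^{(c)}_i(\Delta)\le g^{(c)}_k(\Delta)$ whenever $0\le i\le k\le s-i$;
\item[(ii)] $\theta_1,\dots,\theta_{d+c+1}$ is regular through degree $\lceil s/2\rceil$, and the numbers $g^{(c+1)}_i(\Delta)$, $0\le i\le\lceil s/2\rceil$, form an $M$-sequence.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{anis}(ii), multiplication by $\theta_{d+c+1}^{\,k-i}$ embeds $A^{(c)}_i$ in $A^{(c)}_k$ whenever $i\le k\le s-i$. This proves (i). Taking $k=i+1$ gives the regularity in (ii). By Lemma \ref{free}, the listed numbers are then values of the Hilbert function of $A^{(c+1)}$.
\end{proof}

\begin{remark}\label{sharp}
The hypothesis $d\ge s+cj$ in Theorem \ref{lef} cannot be relaxed. For $2\le s\le j+1$, let $\Delta$ be the join of the boundaries of $c$ simplices of dimension $j$ and one simplex of dimension $s-1$. Then $d=s+cj-1$ and $n=d+c+1$. Hence $A^{(c)}\cong\KK[z]/(z^s)$, and the map $A^{(c)}_0\to A^{(c)}_s$ is zero.

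Some second hypothesis is also needed. The boundary of the $6$-dimensional cross-polytope is flag and has $g$-vector $(1,5,9,5)$. So the conclusion fails for $j=c=1$ and $s=5$.
\end{remark}

\section{Face numbers of spheres}

It remains to express the numbers $\nu_k$ through iterated differences of the $h$-numbers.

\begin{lemma}\label{basis}
Let $0\le e\le2j$ and $s=e-j$. Suppose that
\[
(1-t)\sum_{k=0}^{\lfloor e/2\rfloor}\nu_k\,t^kP_{e-2k,j}=\sum_iu_it^i,
\]
and put $u_i=0$ for $i<0$. Then for $0\le k\le e/2$,
\[
\nu_k=\begin{cases}u_k-u_{k-1}&\mbox{if }2k\le s,\\ u_k-u_{s-k}&\mbox{if }2k>s.\end{cases}
\]
\end{lemma}

\begin{proof}
We compute modulo $t^{\lfloor e/2\rfloor+1}$, where $t^{j+1}\equiv0$. If $2k\le s$, then $P_{e-2k,j}=[j+1][s-2k+1]$, and so
\[
(1-t)\,t^kP_{e-2k,j}\equiv t^k+t^{k+1}+\dots+t^{s-k}.
\]
If $2k>s$, then $P_{e-2k,j}=[e-2k+1]$ and $(1-t)\,t^kP_{e-2k,j}\equiv t^k$. It follows that $u_k=\nu_0+\dots+\nu_k$ when $2k\le s$, and that $u_k=\nu_k+u_{s-k}$ when $s<2k\le e$.
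\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $j\ge d/2$, we have $d\ge2s$. By Lemma \ref{sphereH}, $\Delta$ has property $H(1,s)$, and so (i) and (ii) follow from Corollary \ref{numeric}.

Apply Lemma \ref{basis} with $e=d$ and $u_i=g_i(\Delta)$. It gives $\nu_0=1$ and
\[
\nu_k=\begin{cases}
g_k-g_{k-1}&\mbox{for }1\le k\le s/2,\\
g_k-g_{s-k}&\mbox{for }s/2<k\le s,\\
g_k&\mbox{for }s<k\le d/2.
\end{cases}
\]
These numbers are non-negative by (i) and Theorem \ref{gthm}.

For the last assertion, let $C$ be the closed convex hull of the vectors $(\nu_1(\Delta),\dots,\nu_{\lfloor d/2\rfloor}(\Delta))$, where $\Delta\in\cS(j,d-1)$. We must show that $C$ is the entire non-negative orthant. The join of boundaries of simplices with $h$-polynomial $P_{d,j}$ shows that $0\in C$. Fix $1\le k\le d/2$ and $m\ge4$. Take the join of $k$ cycles of length $m$ with the join of boundaries of simplices whose $h$-polynomial is $P_{d-2k,j}$. This sphere lies in $\cS(j,d-1)$, and its $h$-polynomial is
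\[
\big(1+(m-2)t+t^2\big)^kP_{d-2k,j}.
\]
After division by $m^k$, this tends to $t^kP_{d-2k,j}$ as $m\to\infty$. Since $C$ is closed, convex, and contains $0$, it contains the $k$th coordinate ray.
\end{proof}

The spheres used above are polytopal. So the last assertion of Theorem \ref{main} also holds within the class of simplicial polytopes.

\begin{proof}[Proof of Theorem \ref{general}]
(i) We may assume that $k\ge1$. Put $q=\lfloor(d-2k)/j\rfloor$ and $e=d-qj$, so that $2k\le e<2k+j$. Since $q\le\lceil d/j\rceil-1$, the hypothesis gives
\[
2^{q+2}k\le d<(q+1)j+2k.
\]
As $2^{q+2}-2\ge2(q+1)$, it follows that $2k<j$, and hence that $e<2j$. For $i\le k$ we have $P_{d-2i,j}=[j+1]^qP_{e-2i,j}$. Therefore
\[
(1-t)^q\,h(\Delta;t)\equiv\sum_{i=0}^k\nu_i(\Delta)\,t^iP_{e-2i,j}\pmod{t^{k+1}}.
\]
Let $s=e-j$, and note that $s<2k$. Lemma \ref{basis} yields
\[
\nu_k(\Delta)=g^{(q+1)}_k(\Delta)-g^{(q+1)}_{s-k}(\Delta).
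\]

If $s<k$, then $\nu_k=g^{(q)}_k-g^{(q)}_{k-1}$. Since $d\ge2k+qj$ and $d\ge2^{q+1}k$, the sphere $\Delta$ has property $H(q,2k)$. If $s\ge k$, then $d=s+(q+1)j$ and $d\ge2^{q+1}s$, so $\Delta$ has property $H(q+1,s)$. In either case, Corollary \ref{numeric}(i) shows that $\nu_k\ge0$.

(ii) Necessity follows from Lemma \ref{sphereH} and Corollary \ref{numeric}(ii). Conversely, by \cite{BL} every $M$-sequence $(u_0,\dots,u_{\lfloor s/2\rfloor})$ is the $g$-vector of the boundary $\Gamma$ of a simplicial $s$-polytope. The missing faces of $\Gamma$ have dimension at most $s\le j$. Let $\Delta$ be the join of $\Gamma$ with the boundaries of $c$ simplices of dimension $j$. Then $\Delta\in\cS(j,d-1)$ and
\[
(1-t)^{c+1}h(\Delta;t)=(1-t^{j+1})^c\,(1-t)\,h(\Gamma;t).
\]
The coefficients of this polynomial in degrees at most $s/2$ are the $u_i$.
\end{proof}

\section{Face numbers of manifolds}

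We pass from vertex links to the whole complex by averaging Morse inequalities over all orderings of the vertices. This is the method of $\mu$-numbers of Bagchi and Datta \cite{BD}, combined with bounds on graded Betti numbers as in Murai \cite{Mu} and Murai and Novik \cite{MN}. We include the argument because we need it for an arbitrary number of linear forms.

\begin{proposition}\label{morse}
Let $1\le k\le N$, and let $\Delta$ be a simplicial complex. Suppose that for each vertex $v$, a sequence of $N$ generic linear forms is regular through degree $k$ on $\KK[\lk_\Delta(v)]$. Write $G=\sum_iG_it^i=(1-t)^{N+1}\Hilb(\KK[\Delta])$. Then
\[
G_k\ge\binom{N+1}{k}\sum_{i=1}^k(-1)^{k-i}\tilde\beta_{i-1}(\Delta).
\]
\end{proposition}

\begin{proof}
For a complex $\Gamma$, put $\chi_k(\Gamma)=\sum_{i=0}^{k-1}(-1)^{k-1-i}\tilde\beta_{i-1}(\Gamma)$. Fix a vertex $v$. Let $L=\lk_\Delta(v)$, let $n'$ be the number of its vertices, and let $S'$ be the polynomial ring on these vertices. Let $M^v$ be the quotient of $\KK[L]$ by the $N$ forms. The forms are linearly independent, so $M^v$ is a module over a polynomial ring $S''$ in $n'-N$ variables.

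For a graded module $M$ over a polynomial ring $T$ and a non-zero linear form $\theta$, there is a standard exact sequence
\begin{multline*}
\Tor^{T/\theta}_{w-i-1}(0:_M\theta,\KK)_{w-1}\to\Tor^T_{w-i}(M,\KK)_w\\
\to\Tor^{T/\theta}_{w-i}(M/\theta M,\KK)_w\to\Tor^{T/\theta}_{w-i-2}(0:_M\theta,\KK)_{w-1}.
\end{multline*}
Suppose that $0:_M\theta$ vanishes in degrees less than $k$. Then the first term is zero for $i\le k-1$, and the last term is zero for $i\le k-2$. Applying this $N$ times, we see that the map
\[
\Tor^{S'}_{w-i}(\KK[L],\KK)_w\to\Tor^{S''}_{w-i}(M^v,\KK)_w
\]
is injective for $i=k-1$ and bijective for $i\le k-2$. Its target is the $i$th cohomology of a Koszul complex with terms $M^v_i\otimes\bigwedge^{w-i}\KK^{n'-N}$, $i\ge0$. The Morse inequalities for this complex, together with \eqref{hoch}, give
\begin{equation}\label{local}
\sum_{|W|=w}\chi_k(L_W)\le\sum_{i=0}^{k-1}(-1)^{k-1-i}\binom{n'-N}{w-i}\dim_\KK M^v_i.
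\end{equation}

Give the vertices of $\Delta$ independent uniform labels in the unit interval, and let $W_v$ be the set of neighbors of $v$ whose label is smaller than that of $v$. Multiply \eqref{local} by $x^w(1-x)^{n'-w}$, sum over $w$, and integrate over $0\le x\le1$. This bounds the expected value of $\chi_k(L_{W_v})$:
\begin{equation}\label{expect}
\mathbb E\,\chi_k(L_{W_v})\le\sum_{i=0}^{k-1}(-1)^{k-1-i}\frac{\dim_\KK M^v_i}{(N+1)\binom Ni}.
\end{equation}

Counting pairs consisting of a face and one of its vertices shows that
\[
\sum_v\Hilb(\KK[\lk_\Delta(v)])=(1-t)^2\frac{d}{dt}\Hilb(\KK[\Delta]).
\]
Multiply this identity by $(1-t)^N$ and use Lemma \ref{free}. For $i\le k-1$ we obtain $\sum_v\dim_\KK M^v_i=(i+1)G_{i+1}+(N+1-i)G_i$, that is,
\[
\sum_v\frac{\dim_\KK M^v_i}{(N+1)\binom Ni}=\frac{G_{i+1}}{\binom{N+1}{i+1}}+\frac{G_i}{\binom{N+1}{i}}.
\]
Hence the sum over $v$ of the right-hand sides of \eqref{expect} telescopes to $G_k/\binom{N+1}{k}+(-1)^{k-1}$.

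Finally, filter $\Delta$ by induced subcomplexes, adding the vertices in the order of their labels. When $v$ is added, the $i$th relative homology group is $\tilde H_{i-1}(\lk_\Delta(v)_{W_v})$. The Morse inequalities for this filtration read
\[
(-1)^{k-1}+\sum_{i=0}^{k-1}(-1)^{k-1-i}\tilde\beta_i(\Delta)\le\sum_v\chi_k\big(\lk_\Delta(v)_{W_v}\big).
\]
Taking expected values completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
Each vertex link belongs to $\cS(j,d-2)$. By the hypotheses and Lemma \ref{sphereH}, it has property $H(c-1,2k-1)$. By Corollary \ref{numeric}(ii), $d-1+c$ generic linear forms are regular through degree $k$ on its Stanley--Reisner ring. Apply Proposition \ref{morse} with $N=d-1+c$, and note that $G=(1-t)^ch(\Delta;t)$.
\end{proof}

\section{Closing remarks and open problems}

\subsection{Higher Cohen--Macaulay connectivity}
A $(d-1)$-dimensional complex $\Delta$ is \textbf{$q$-Cohen--Macaulay} if $\Delta\setminus U$ is Cohen--Macaulay of dimension $d-1$ whenever $|U|<q$. Bj\"orner and Swartz conjectured that $2$-Cohen--Macaulay complexes have a Lefschetz element (see \cite[Section 8]{JMNS}), and in characteristic two this is proved in \cite{APP}. Theorem \ref{anis} shows that each further unit of connectivity provides one more Lefschetz element.

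\begin{theorem}
Let $\Delta$ be a $(d-1)$-dimensional complex that is $q$-Cohen--Macaulay over $\FF_2$. Let $0\le c\le q-2$ and $s=\lfloor d/2^c\rfloor$. Then $\Delta$ has property $H(c,s)$. In particular, the numbers $g^{(c+1)}_i(\Delta)$, $0\le i\le\lceil s/2\rceil$, form an $M$-sequence.
\end{theorem}

\begin{proof}
Let $0\le m<d$ and $|U|\le d-m+q-2$. Split $U$ into disjoint sets $U_1$ and $U_2$ with $|U_1|\le q-1$ and $|U_2|\le d-m-1$. The complex $\Delta\setminus U_1$ is Cohen--Macaulay of dimension $d-1$. If it has $n'$ vertices, then its Stanley--Reisner ring has projective dimension $n'-d$. Since $n'-|U_2|-m>n'-d$, formula \eqref{hoch} gives $\tilde H_{m-1}(\Delta\setminus U)=0$. This proves property $H(c,s)$, and Corollary \ref{numeric} gives the rest.
\end{proof}

\subsection{Open problems}
The factor $2^c$ in Theorem \ref{lef} arises because squaring doubles degrees. The second example in Remark \ref{sharp} has $s>j$, and we know of no obstruction when $s\le j$. Does Theorem \ref{lef} remain true if the hypothesis $d\ge2^cs$ is replaced with $s\le j$? By the proof of Theorem \ref{general}, a positive answer would give $\nu_k\ge0$ for all $k\le j/2$ in every dimension.

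The first case of Conjecture \ref{conj} beyond Theorem \ref{main} is $d=2j+1$. There it predicts that $g_i\le g_{j+1-i}$ for $1\le i\le(j+1)/2$. In this case $A^{(1)}_{j+1}=0$, so these inequalities cannot be detected by squares in $A^{(1)}$ alone.

Finally, it would be interesting to describe the cases of equality in Theorems \ref{main} and \ref{manifold}. The join of the boundary of a $j$-simplex with any $(s-1)$-sphere satisfies $g_i=g_{s-i}$ for all $0\le i\le s$. We do not know which other spheres attain equality for a single value of $i$ with $0<i<s/2$.

\end{document}
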